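\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Int}{Int}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\val}{\mathsf{v}}
\newcommand{\Z}{\mathbb{Z}}

\title[Prescribed lengths of factorizations]{Prescribed lengths of
  factorizations of integer-valued polynomials on Dedekind domains:
  a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $D$ be a Dedekind domain that has infinitely many maximal ideals
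  and only finite residue fields. Frisch, Nakato and Rissner proved that
  every non-empty finite multiset of integers greater than $1$ is the
  multiset of lengths of the essentially different factorizations of
  some integer-valued polynomial on $D$.

  We give a short proof in which this polynomial is an explicit product
  of one binomial and linear factors. The same formula yields their
  result that $\Int(D)$ is not a transfer Krull domain.
\end{abstract}

\maketitle

\section{Introduction}

An element of a domain may be a product of irreducible elements in
several ways, and even the number of factors may vary. The numbers that
occur form the set of lengths of the element. In a ring of algebraic
integers, the shape of these sets is severely restricted,
see~\cite{Geroldinger, GHK}.

There is no such restriction in the ring of integer-valued polynomials
\[
  \Int(D)=\{f\in K[x]\mid f(D)\subseteq D\},
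\]
when $D$ is a Dedekind domain with quotient field $K$ that has infinitely
many maximal ideals, each of finite index. Any finite list of lengths
greater than $1$, repetitions allowed, belongs to the factorizations of
a single polynomial. This was proved by Frisch~\cite{Frisch} for $D=\Z$
and by Frisch, Nakato and Rissner~\cite{FNR} in general. Related results
are known for valuation rings of global fields~\cite{FFW}, for Krull
domains having a prime element with finite residue field~\cite{FW}, and
for polynomials that are integer-valued on a prime ideal of a principal
ideal domain~\cite{KLNNN}.

The proofs in~\cite{Frisch, FNR, KLNNN} arrange complete systems of
residues so that certain split polynomials have the right fixed divisors,
and then replace the split polynomials by irreducible ones with the same
fixed divisors. In~\cite{FNR}, the prime ideal that carries the
construction need not be principal, so the other prime divisors of the
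denominator must be controlled too, with their multiplicities. The proof
in~\cite{FW} assumes a prime element and rests on a combinatorial result
about multidimensional arrays.

We need none of these steps. Our polynomial is
\[
  H=\bigl(s+(1-s)x^N\bigr)\prod_{i\in I}\bigl(a_i+(1-a_i)x\bigr),
  \qquad s\in K,\quad a_i\in D,
\]
and it is analyzed by substituting $1$ and $0$ for $x$. Every factor has
the value $1$ at $x=1$. This forces each divisor of $H$ in $\Int(D)$ to
be a subproduct, up to a unit, whatever the class group of $D$ may be.
For suitable $s$ and $N$, Fermat's little theorem shows that a subproduct
is integer-valued as soon as its value at $x=0$ lies in $D$. It only
remains to choose the valuations of $s$ and the $a_i$.

Several ingredients come from earlier work. Describing factorizations by
minimal sets of factors that absorb the denominator, and imposing one
condition for each pair of indices from different blocks, are ideas of
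Frisch~\cite[Lemma~4 and Theorem~9]{Frisch}; see also
Peruginelli~\cite{Peruginelli} for general square-free denominators.
Giving each pair its own prime occurs in~\cite[Theorem~4.1]{KLNNN}.
Products of one Eisenstein polynomial and linear factors prescribed
modulo several primes occur in~\cite[Theorem~10]{Frisch}
and~\cite[Theorem~2]{FNR}, where they serve to exclude transfer
homomorphisms. What we add is the normalization at $1$ and the explicit
factors, for which integer-valuedness can be read off at $0$.

Section~\ref{sec:prelim} recalls standard facts, and Section~\ref{sec:aux}
determines the factorizations of $H$. The main theorem follows in
Section~\ref{sec:main}, and the statement on transfer homomorphisms in
Section~\ref{sec:transfer}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Factorizations}

A non-zero non-unit of a domain is \emph{irreducible} if it is not a
product of two non-units. A \emph{factorization} of an element is a
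representation as a product of irreducible elements, and its
\emph{length} is the number of factors. Two factorizations are
\emph{essentially the same} if they agree up to the order of the factors
and multiplication of the factors by units, and \emph{essentially
different} otherwise.

\subsection*{Dedekind domains}

Let $D$ be a Dedekind domain with quotient field $K\ne D$. For a maximal
ideal $P$, we write $\norm{P}=|D/P|$ for its \emph{index} and $\val_P$
for the $P$-adic valuation on $K$, with $\val_P(0)=\infty$. An element of
$K$ lies in $D$ if and only if all its valuations are non-negative, and a
non-zero element has only finitely many non-zero valuations. We use three
textbook facts.

\begin{enumerate}
\item \emph{Approximation theorem}
  \cite[Ch.~VII, \S1.5, Prop.~9]{Bourbaki}. For distinct maximal ideals
  $P_1,\ldots,P_r$ and integers $n_1,\ldots,n_r$, there is $a\in K$ with
  $\val_{P_j}(a)=n_j$ for all $j$ and $\val_P(a)\ge0$ for all other $P$.
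\item \emph{Fermat's little theorem.} If $\norm{P}$ is finite and
  $\norm{P}-1$ divides $N$, then $1-z^N\in P$ for all $z\in D\setminus P$.
\item \emph{Eisenstein's criterion}, for binomials over the discrete
  valuation ring $D_Q$. If $a,b\in K$ satisfy $\val_Q(a)=1$ and
  $\val_Q(b)=0$, then $a+bx^N$ is irreducible in $K[x]$ for all $N\ge1$.
\end{enumerate}

\subsection*{Integer-valued polynomials}

We have $D[x]\subseteq\Int(D)\subseteq K[x]$ and $\Int(D)\cap K=D$. In
particular, the units of $\Int(D)$ are those of $D$.

\section{Auxiliary results}
\label{sec:aux}

Throughout this section, $D$ is a Dedekind domain whose maximal ideals
have finite index, and $K\neq D$ is its quotient field. We first show
that the value $1$ at $x=1$ leaves no room for constants to move between
factors.

\begin{lemma}\label{lemma:subproducts}
  Let $h_1,\ldots,h_r$ be irreducible in $K[x]$ with $h_i(1)=1$ for all
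  $i$. If $h_1\cdots h_r=G_1\cdots G_t$ with all $G_j\in\Int(D)$, then
  \[
    G_j=u_j\prod_{i\in T_j}h_i\qquad(1\le j\le t),
  \]
  where the $u_j$ are units of $D$ and $\{1,\ldots,r\}$ is the disjoint
  union of the (possibly empty) sets $T_j$.
\end{lemma}

\begin{proof}
  Unique factorization in $K[x]$ gives such expressions with $u_j\in K$.
  Setting $x=1$ shows that $u_j=G_j(1)\in D$ and $u_1\cdots u_t=1$.
\end{proof}

\begin{definition}\label{def:setup}
  Suppose we are given
  \begin{enumerate}
  \item an element $s\in K$ with $\val_P(s)\ge-1$ for every maximal ideal
    $P$ and $\val_Q(s)=1$ for some maximal ideal $Q$, and
  \item distinct elements $a_i\in D\setminus\{1\}$, indexed by a finite
    set $I$.
  \end{enumerate}
  Fix an integer $N\ge2$ that is divisible by $\norm{P}-1$ for each of
  the finitely many $P$ with $\val_P(s)=-1$. For $i\in I$ and
  $J\subseteq I$, put
  \[
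    g=s+(1-s)x^N,\qquad f_i=a_i+(1-a_i)x,\qquad g_J=g\prod_{i\in J}f_i .
  \]
  We call $J$ a \emph{cover} if $s\prod_{i\in J}a_i\in D$.
\end{definition}

We keep this notation in the next two lemmas.

\begin{lemma}\label{lemma:cover}
  The polynomial $g_J$ is in $\Int(D)$ if and only if $J$ is a cover.
\end{lemma}

\begin{proof}
  The condition is necessary because $g_J(0)=s\prod_{i\in J}a_i$.

  Let $J$ be a cover, $z\in D$, and $P$ a maximal ideal. We must show
  that $\val_P(g_J(z))\ge0$. All $f_i(z)$ lie in $D$, and
  \[
    g(z)=z^N+s(1-z^N).
  \]
  If $\val_P(s)\ge0$, then $\val_P(g(z))\ge0$ and we are done. So let
  $\val_P(s)=-1$. If $z\notin P$, then $1-z^N\in P$ by Fermat's little
  theorem, and again $\val_P(g(z))\ge0$. If $z\in P$, we use that $J$ is
  a cover to find $i\in J$ with $a_i\in P$. Then
  $f_i(z)=a_i+(1-a_i)z\in P$, which compensates for $\val_P(g(z))\ge-1$.
\end{proof}

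\begin{lemma}\label{lemma:factorizations}
  Suppose that $I$ is a cover. Up to order and units, the factorizations
  of $g_I$ in $\Int(D)$ are
  \begin{equation}\label{eq:fac}
    g_I=g_J\cdot\prod_{i\in I\setminus J}f_i ,
  \end{equation}
  where $J$ runs through the covers that are minimal under inclusion and
  each $f_i$ counts as one factor. Different minimal covers give
  essentially different factorizations.
\end{lemma}

\begin{proof}
  The binomial $g$ is irreducible in $K[x]$ by Eisenstein's criterion at
  $Q$, the $f_i\in D[x]$ have degree one, and $g(1)=f_i(1)=1$. So
  Lemma~\ref{lemma:subproducts} applies to every product of these
  polynomials. It shows, first, that each $f_i$ is irreducible in
  $\Int(D)$.

  Next, let $J$ be a cover. By Lemmas~\ref{lemma:subproducts}
  and~\ref{lemma:cover}, the ways of writing $g_J$ as a product of two
  non-units of $\Int(D)$ are, up to order and units,
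  $g_{J'}\cdot\bigl(\prod_{i\in J\setminus J'}f_i\bigr)$ with
  $J'\subsetneq J$ a cover. Hence $g_J$ is irreducible if and only if $J$
  is minimal, and in that case~\eqref{eq:fac} is a factorization.

  Conversely, in any factorization of $g_I$ the factors are subproducts,
  up to units. The one containing $g$ is $g_J$ for a cover $J$, which
  must be minimal. Each of the others is an irreducible product of some
  $f_i$, hence a single $f_i$.

  Finally, the linear factors in~\eqref{eq:fac} are exactly the $f_i$
  with $i\notin J$, because $N\ge2$. They determine $J$, since the ratios
  $f_i(0)/f_i(1)=a_i$ are distinct and unaffected by units.
\end{proof}

\section{Polynomials with prescribed lengths of factorizations}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~1]{FNR}}]\label{thm:main}
  Suppose the Dedekind domain $D$ has infinitely many maximal ideals and
  each of them has finite index. For any $n\ge1$ and any positive
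  integers $m_1,\ldots,m_n$, some $H\in\Int(D)$ has exactly $n$
  essentially different factorizations in $\Int(D)$, and their lengths
  are $m_1+1,\ldots,m_n+1$.
\end{theorem}

\begin{proof}
  Partition $I=\{1,\ldots,m_1+\cdots+m_n\}$ into blocks $I_1,\ldots,I_n$
  with $|I_k|=m_k$. Let $E$ be the set of all pairs $\{i,j\}\subseteq I$
  whose two elements lie in different blocks. Choose distinct maximal
  ideals $Q$ and $P_e$, for $e\in E$. The approximation theorem provides
  $s\in K$ and $a_i\in D$, for $i\in I$, with
  \[
    \val_Q(s)=1,\qquad \val_{P_e}(s)=-1,\qquad
    \val_Q(a_i)=i,\qquad
    \val_{P_e}(a_i)=\begin{cases}1&\text{if } i\in e,\\
                                 0&\text{if } i\notin e,\end{cases}
  \]
  and with non-negative valuations at all other maximal ideals. The
  valuations at $Q$ make the $a_i$ distinct and different from $1$, so we
  are in the situation of Definition~\ref{def:setup}.

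  For $J\subseteq I$, the element $s\prod_{i\in J}a_i$ has valuation
  $|J\cap e|-1$ at $P_e$ and non-negative valuation everywhere else.
  Thus $J$ is a cover if and only if it meets every $e\in E$, that is, if
  and only if $I\setminus J$ is contained in a single block. In
  particular, $I$ is a cover, and the minimal covers are the $n$ sets
  $I\setminus I_k$. By Lemmas~\ref{lemma:cover}
  and~\ref{lemma:factorizations}, $H=g_I$ lies in $\Int(D)$ and its
  essentially different factorizations are
  \[
    H=g_{I\setminus I_k}\cdot\prod_{i\in I_k}f_i\qquad(1\le k\le n).
  \]
  The $k$-th of these has length $m_k+1$.
\end{proof}

\begin{corollary}
  For $D$ as in Theorem~\ref{thm:main}, each non-empty finite set of
  integers greater than $1$ is a set of lengths in $\Int(D)$.
\end{corollary}

\begin{example}
  In Definition~\ref{def:setup}, take $D=\Z$, $s=5/6$, $N=2$ and
  $(a_1,a_2,a_3)=(0,2,3)$. The minimal covers are $\{2,3\}$ and $\{1\}$,
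  so
  \[
    x\cdot\frac{(x^2+5)(2-x)(3-2x)}{6}
    \;=\;\frac{(x^2+5)\,x}{6}\cdot(2-x)\cdot(3-2x)
  \]
  displays all factorizations of this polynomial. Their lengths are $2$
  and $3$.
\end{example}

\begin{remark}
  Finiteness of the index was needed only for the ideals $P_e$. Moreover,
  the facts in Section~\ref{sec:prelim} hold in every Krull domain, with
  height-one primes in place of maximal ideals. The proof of
  Theorem~\ref{thm:main} therefore applies to any Krull domain with
  infinitely many height-one primes of finite index. It does not cover
  the discrete valuation rings treated in~\cite{FFW, FW}.
\end{remark}

\section{No transfer to a block monoid}
\label{sec:transfer}

A domain is called \emph{transfer Krull} if its monoid of non-zero
elements admits a transfer homomorphism to a block monoid,
see~\cite{Geroldinger}. In such a domain, for each irreducible $c$ there
is a common bound on the lengths of all factorizations of all products
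$cd$ with $d$ irreducible \cite[Proposition~3.2.3 and Lemma~6.4.4]{GHK}.
As in~\cite{Frisch, FNR}, we show that there is no such bound in
$\Int(D)$ for $c=x$. This is another instance of
Lemma~\ref{lemma:factorizations}.

\begin{theorem}[{\cite[Theorem~2]{FNR}}]\label{thm:transfer}
  Let $D$ be as in Theorem~\ref{thm:main} and $n\ge1$. Then $x$ is
  irreducible in $\Int(D)$, and there is an irreducible $H\in\Int(D)$
  such that $xH$ has a factorization of length $n+1$.
\end{theorem}

\begin{proof}
  Choose distinct maximal ideals $Q,P_1,\ldots,P_n$. By the approximation
  theorem, there are $s\in K$ and $a_1,\ldots,a_n\in D$ with
  \[
    \val_Q(s)=1,\qquad\val_{P_j}(s)=-1,\qquad\val_Q(a_i)=i,\qquad
    \val_{P_j}(a_i)=\delta_{ij},
  \]
  and with non-negative valuations elsewhere. Put $a_0=0$ and
  $I=\{0,\ldots,n\}$. In the notation of Definition~\ref{def:setup}, we
  have $f_0=x$, and the minimal covers are $\{0\}$ and $\{1,\ldots,n\}$.
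  By Lemma~\ref{lemma:factorizations}, all factors in
  \[
    x\cdot g_{\{1,\ldots,n\}}=g_{\{0\}}\cdot f_1\cdots f_n
  \]
  are irreducible, so we may take $H=g_{\{1,\ldots,n\}}$.
\end{proof}

\begin{corollary}
  For $D$ as in Theorem~\ref{thm:main}, the domain $\Int(D)$ is not
  transfer Krull.
\end{corollary}

\end{document}
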